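\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\calB{\mathcal B}
\newcommand\calF{\mathcal F}
\newcommand\calG{\mathcal G}
\newcommand\twr{\operatorname{twr}}

\begin{document}

\title[A polynomial product Ramsey theorem]{A polynomial product Ramsey theorem for semi-algebraic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $m$ sequences of $n^{m^{O(1)}}$ points in $\R^d$ and a bounded list of polynomial inequalities, we find subsequences of length $n$ on which the inequalities are homogeneous, as long as at most two points are taken from each sequence. The form of the bound is optimal, and two cannot be replaced by three.
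\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Ramsey's theorem finds a clique or an independent set of logarithmic size in any graph. Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir~\cite{APPRS} showed that one of polynomial size exists when the vertices are points of $\R^d$ and adjacency is decided by boundedly many polynomial inequalities of bounded degree. This theorem concerns two points taken from one set. The same-type lemma of B\'ar\'any and Valtr~\cite{BV}, extended in~\cite{BH}, \cite{FGLNP} and~\cite{FPS} and sharpened in~\cite{BukhV}, concerns one point taken from each of several sets, and finds homogeneous subsets of linear size.

The common extension of these two situations is the product Ramsey theorem~\cite{GRS}, in which two points are taken from each of several sets. Its usual proof colors the pairs of the second set by their behavior towards all pairs of the first. The number of colors then grows with the size of the subsets that one is looking for. For this reason the argument gives no polynomial bound for semi-algebraic relations, even in the case of two sets. The purpose of this paper is to prove a polynomial bound for any number of sets.

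The statement requires a little terminology. Fix positive integers $d$, $s$ and $t$. Let $\calF$ be a set of at most $t$ real polynomials $f(x_1,\dots,x_s)$ of degree at most $t$, where each $x_j$ ranges over $\R^d$. The \emph{sign} of a real number is $-$, $0$ or $+$.

Let $Q_1,\dots,Q_m$ be finite sequences of points in $\R^d$. Repetitions are allowed, and terms in different positions count as different terms. A \emph{selection} is a list $(i_1,a_1),\dots,(i_s,a_s)$, where $(i,a)$ stands for the $a$th term of $Q_i$. A second selection $(i'_1,a'_1),\dots,(i'_s,a'_s)$ has the same \emph{pattern} if
\begin{itemize}
\item $i_j=i'_j$ for all $j$, and
\item whenever $i_j=i_l$, we have $a_j<a_l$ if and only if $a'_j<a'_l$.
\end{itemize}
The \emph{width} of a selection is the largest number of different terms that it takes from a single sequence. We call $Q_1,\dots,Q_m$ \emph{$r$-homogeneous} for $\calF$ if, on selections of width at most $r$, the sign of each $f\in\calF$ depends only on the pattern.

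Our main result reads as follows.

\begin{theorem}
\label{thm:Main}
There is a constant $C=C(d,s,t)$ with the following property. If $m,n\geq 2$, then any $m$ sequences in $\R^d$ of length at least $n^{m^C}$ have subsequences of length $n$ which are $2$-homogeneous for $\calF$.
\end{theorem}

For example, every real $N\times N$ matrix of rank at most $d$ has a square submatrix of size $N^{\Omega_d(1)}$ whose $2\times 2$ minors all have the same sign.

The theorem is optimal in two respects. First, the exponent has to be a power of $m$, and the power has to grow with the dimension: Proposition~\ref{prop:Lower} gives quadratic polynomials for which length $n^{(m/2)^{d-1}}$ is needed. Second, $3$-homogeneity requires exponential length already for one sequence in the plane, since there are $\binom{2n-4}{n-2}$ points in general position with no $n$-cup and no $n$-cap~\cite{ES}.

To prove Theorem~\ref{thm:Main}, we regard the pairs of terms of each sequence as points of $\R^{2d}$. The same-type lemma, applied to these point sets, keeps a positive fraction of the pairs. That is of no use, because a dense graph need not contain a triangle. The main step is therefore a same-type lemma in which the number of points kept is replaced by an arbitrary notion of largeness. It asks only that a few small sets of bounded complexity never cover everything. We apply it with ``large'' meaning ``containing all the pairs of a long subsequence''.

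The same step gives other versions of the theorem. In one, the terms of the subsequences are replaced by blocks of linear size. In another, we take $r_i$ points from the $i$th sequence, and the length needed for that sequence is a tower whose height depends on $r_i$ alone. Measuring largeness by the chromatic number, we also answer a question of El-Zahar and Erd\H{o}s~\cite{EE} for semi-algebraic graphs.

Section~\ref{sec:Cells} contains the general same-type lemma. In Section~\ref{sec:Proof} we deduce Theorem~\ref{thm:Main} and its other versions. Section~\ref{sec:Examples} gives the lower bound and some applications.

\vskip.3cm
\noindent\textbf{Further remarks.}
We do not determine the best value of $C$; the value coming from the proof is far larger than the lower bound $d-1$. Our method also says nothing about the El-Zahar--Erd\H{o}s question for arbitrary graphs.

Several ingredients are known. Lemmas~\ref{lem:Boxes} and~\ref{lem:Measures} are forms of the semi-algebraic regularity lemma of Fox, Pach and Suk~\cite{FPS}; versions for general measures, with uniformly definable homogeneous sets, are due to Chernikov and Starchenko~\cite{CS}. We include proofs because we need sets of bounded complexity together with polynomial dependence on $m$. The combination of linear programming duality with nets in Lemma~\ref{lem:Duality} goes back to Alon and Kleitman~\cite{AK}. Lemma~\ref{lem:Colors} is a many-color version of the argument in~\cite{APPRS}. The new points are Proposition~\ref{prop:Cells}, its application to spaces of tuples, and the lower bound.

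\section{The same-type lemma with an arbitrary notion of size}
\label{sec:Cells}

In this section we fix positive integers $e$, $s$ and $t$. All polynomials have degree at most $t$. The letter $C$ denotes constants which depend only on the fixed parameters, and may change from one occurrence to the next.

\begin{definition}
An \emph{$L$-cell} in $\R^e$ is a set defined by prescribing the signs of at most $L$ polynomials. Let $\calG$ be a set of polynomials on $(\R^e)^s$. Sets $\Delta_1,\dots,\Delta_m\subset\R^e$ are \emph{homogeneous} for $\calG$ if, whenever $i_1,\dots,i_s$ are distinct, every $g\in\calG$ has constant sign on $\Delta_{i_1}\times\dots\times\Delta_{i_s}$.
\end{definition}

Let $v\colon\R^e\to\R^D$ be the map whose coordinates are the non-constant monomials of degree at most $t$. Every polynomial on $\R^e$ is an affine function of $v$. Likewise, every polynomial $g$ on $(\R^e)^s$ can be written as
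$$g(x_1,\dots,x_s)=\widehat g\bigl(v(x_1),\dots,v(x_s)\bigr),$$
where $\widehat g$ is \emph{multi-affine}, that is, affine in each of its $s$ arguments.

By an \emph{open simplex} we mean the relative interior of a simplex of any dimension in $\R^D$. It is defined by the signs of $D+1$ affine functions, namely the barycentric coordinates of a $D$-simplex having it as a face. Its preimage under $v$ is therefore a $(D+1)$-cell. For the rest of the section we put
$$L=s(D+1).$$

We use two standard results.

\emph{The cutting lemma} (\cite{CF}; see~\cite[Section 6.5]{Mat}). Given a finitely supported probability distribution on hyperplanes in $\R^D$ and $0<\epsilon\leq1$, any bounded set can be covered by $O_D(\epsilon^{-D})$ closed $D$-simplices, the interior of each of which is met by the random hyperplane with probability at most $\epsilon$. (To pass from the usual statement to bounded simplices, intersect with a large cube and triangulate.)

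\emph{The net theorem} (\cite{HW}; see~\cite[Chapter 10]{Mat}). Given a set system of VC-dimension at most $k$ on a finite probability space and $0<\delta\leq 1/2$, there are $O_k(\delta^{-1}\log\delta^{-1})$ points which together meet every member of the system of measure at least $\delta$.

The following is the main result of this section. One should think of $\calB_i$ as the collection of cells which capture too little of $X_i$.

\begin{proposition}
\label{prop:Cells}
There is a constant $C=C(e,s,t)$ with the following property. Let $m\geq\max(s,2)$ and $T\geq1$, and let $\calG$ be a set of at most $T$ polynomials on $(\R^e)^s$. For $i=1,\dots,m$, let $X_i\subset\R^e$ be finite and non-empty, and let $\calB_i$ be a collection of $L$-cells such that $X_i$ cannot be covered by $(mT)^C$ or fewer of them. Then there are $L$-cells $\Delta_1,\dots,\Delta_m$, homogeneous for $\calG$, with $\Delta_i\notin\calB_i$ for every $i$.
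\end{proposition}

The proof rests on three lemmas.

\begin{lemma}
\label{lem:Boxes}
Let $\mu$ be a finitely supported probability measure on $\R^D$. Let $G$ be a random multi-affine function on $(\R^D)^s$ with finitely many possible values, and let $0<\epsilon\leq 1$. There are maps $\sigma_1,\dots,\sigma_s$, each assigning to every point of the support of $\mu$ an open simplex containing it, such that:
\begin{itemize}
\item each $\sigma_j$ takes at most $C\epsilon^{-D}$ values;
\item if $x_1,\dots,x_s$ are drawn from $\mu$, independently of each other and of $G$, then with probability at least $1-\epsilon$ the function $G$ has constant sign on $\sigma_1(x_1)\times\dots\times\sigma_s(x_s)$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $s$. For $s=0$ the function $G$ is a constant, and the statement is trivial.

Say that an affine function \emph{crosses} a simplex if it is positive at one vertex and negative at another. An affine function which crosses a face of a $D$-simplex vanishes on a hyperplane meeting the interior of that $D$-simplex. Apply the cutting lemma to the zero set of the random affine function $G(x_1,\dots,x_{s-1},\cdot\,)$, ignoring the outcomes in which this function is constant. We obtain a cover of the support of $\mu$ by at most $C\epsilon^{-D}$ simplices, each face of which is crossed with probability at most $\epsilon/2$. For each $x$ in the support, let $\sigma_s(x)$ be an open face of one of these simplices which contains $x$. Since $x_s$ is independent of the other variables, the event
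\begin{equation}
\label{eq:Bad1}
G(x_1,\dots,x_{s-1},\cdot\,)\text{ crosses }\sigma_s(x_s)
\end{equation}
has probability at most $\epsilon/2$.

Let $w$ be a uniformly random vertex of $\sigma_s(x_s)$. Then $G(\,\cdot\,,w)$ is a random multi-affine function on $(\R^D)^{s-1}$, independent of $x_1,\dots,x_{s-1}$. The inductive hypothesis for this function, with $\epsilon/(2D+2)$ in place of $\epsilon$, supplies $\sigma_1,\dots,\sigma_{s-1}$. Write $\Pi=\sigma_1(x_1)\times\dots\times\sigma_{s-1}(x_{s-1})$. A simplex has at most $D+1$ vertices, so the event
\begin{equation}
\label{eq:Bad2}
G(\,\cdot\,,u)\text{ has non-constant sign on $\Pi$ for some vertex $u$ of }\sigma_s(x_s)
\end{equation}
has probability at most $\epsilon/2$.

Suppose that neither \eqref{eq:Bad1} nor \eqref{eq:Bad2} occurs, and let $y\in\Pi$ and $z\in\sigma_s(x_s)$. Then $G(y,z)$ is a convex combination, with strictly positive coefficients, of the numbers $G(y,u)$, where $u$ runs over the vertices of $\sigma_s(x_s)$. The signs of these numbers do not depend on $y$, and no two of them are opposite. Hence the sign of $G(y,z)$ depends on neither $y$ nor $z$.
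\end{proof}

\begin{lemma}
\label{lem:Measures}
Let $m$, $T$ and $\calG$ be as in Proposition~\ref{prop:Cells}, and let $\mu_1,\dots,\mu_m$ be finitely supported probability measures on $\R^e$. Then there are $L$-cells $\Delta_1,\dots,\Delta_m$, homogeneous for $\calG$, with $\mu_i(\Delta_i)\geq(mT)^{-C}$ for every $i$.
\end{lemma}

\begin{proof}
We may assume that $\calG$ is non-empty. Apply Lemma~\ref{lem:Boxes} with
$$\mu=\frac1m\sum_{i=1}^m v_*\mu_i,\qquad \epsilon=\frac1{4Tm^s},$$
and with $G=\widehat g$ for a uniformly random $g\in\calG$. For $x$ in the support of some $\mu_i$, put
$$\Delta(x)=v^{-1}\bigl(\sigma_1(v(x))\cap\dots\cap\sigma_s(v(x))\bigr).$$
This is an $L$-cell containing $x$. The number $K$ of cells which arise in this way is at most $(mT)^C$.

Draw $x_i$ from $\mu_i$, independently for $i=1,\dots,m$, and let $\Delta_i=\Delta(x_i)$. The probability of failure in Lemma~\ref{lem:Boxes} is an average over at most $Tm^s$ choices of $(g,i_1,\dots,i_s)$. The term belonging to such a choice is the probability of failure for $\widehat g$ and independent points drawn from $v_*\mu_{i_1},\dots,v_*\mu_{i_s}$. These terms therefore add up to at most $1/4$. Keeping only those with distinct indices, we see that $\Delta_1,\dots,\Delta_m$ are homogeneous with probability at least $3/4$.

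Since $x_i\in\Delta_i$, the probability that $\Delta_i$ equals a given cell is at most the $\mu_i$-measure of that cell. Thus the event $\mu_i(\Delta_i)<1/(4mK)$ has probability at most $1/(4m)$. With probability at least $1/2$, the cells are homogeneous and none of these $m$ events occurs.
\end{proof}

\begin{lemma}
\label{lem:Duality}
Let $X\subset\R^e$ be finite and non-empty, let $\calB$ be a collection of $L$-cells, and let $0<\delta\leq1/2$. Then either $X$ is covered by at most $C\delta^{-2}$ members of $\calB$, or there is a probability measure $\mu$ on $X$ with $\mu(B)<\delta$ for all $B\in\calB$.
\end{lemma}

\begin{proof}
Only the intersections of the cells with $X$ matter, so we may assume that $\calB$ is finite. Suppose that there is no such measure. By the minimax theorem, there is a probability measure $\nu$ on $\calB$ for which each of the sets
$$\calB_x=\{B\in\calB: x\in B\},\qquad x\in X,$$
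has measure at least $\delta$.

An $L$-cell is the preimage under $v$ of an intersection of at most $2L$ open or closed half-spaces, so the family of all $L$-cells has bounded VC-dimension. The dual of a set system of VC-dimension $k$ has VC-dimension less than $2^{k+1}$. (See~\cite[Section 10.3]{Mat} for both facts.) Hence the system $\{\calB_x\}_{x\in X}$ has bounded VC-dimension. By the net theorem, there is a subset of $\calB$ of size at most $C\delta^{-2}$ which meets every $\calB_x$. Its members cover $X$.
\end{proof}

\vskip.3cm
\noindent\textbf{Proof of Proposition~\ref{prop:Cells}.}
Let $\delta=(mT)^{-C_0}$, where $C_0\geq 1$ is a constant for which Lemma~\ref{lem:Measures} holds. If the constant in the proposition is large enough, the first alternative of Lemma~\ref{lem:Duality} is excluded for each pair $(X_i,\calB_i)$. We obtain probability measures $\mu_i$ on $X_i$ which give measure less than $\delta$ to every member of $\calB_i$. Lemma~\ref{lem:Measures} yields homogeneous $L$-cells with $\mu_i(\Delta_i)\geq\delta$, and so $\Delta_i\notin\calB_i$. \qed

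\subsection{The case of submeasures}

A \emph{submeasure} on a finite set $X$ is a monotone real function $\phi$ on its subsets, with $\phi(\emptyset)=0$ and $\phi(A\cup B)\leq\phi(A)+\phi(B)$. Proposition~\ref{prop:Cells} shows that additivity plays no role in Lemma~\ref{lem:Measures}.

\begin{corollary}
\label{cor:Submeasures}
Let $m$, $T$, $\calG$ and $X_1,\dots,X_m$ be as in Proposition~\ref{prop:Cells}, and let $\phi_i$ be a submeasure on $X_i$. Then there are $L$-cells $\Delta_1,\dots,\Delta_m$, homogeneous for $\calG$, with
$$\phi_i(\Delta_i\cap X_i)\geq(mT)^{-C}\phi_i(X_i)\qquad\text{for every }i.$$
\end{corollary}

\begin{proof}
Take $C$ from Proposition~\ref{prop:Cells}, and let $\calB_i$ consist of the $L$-cells violating the $i$th inequality. By subadditivity, $(mT)^C$ or fewer of them cannot cover $X_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main} and its extensions}
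\label{sec:Proof}

We return to the parameters $d,s,t$ and the set $\calF$ of the introduction. An \emph{increasing $r$-tuple} of a sequence in $\R^d$ is a subsequence of length $r$, regarded as a point of $(\R^d)^r$. We say that a subset of $(\R^d)^r$ \emph{contains an $n$-clique} of the sequence if it contains all the increasing $r$-tuples of some subsequence of length $n$.

In order to use Proposition~\ref{prop:Cells}, we have to know that the increasing pairs of a long sequence cannot be covered by a few cells without large cliques.

\begin{lemma}
\label{lem:Colors}
For every $L$ there is a constant $C=C(d,t,L)$ with the following property. Let $n\geq2$, and let $P$ be a sequence in $\R^d$ of length at least $n^{CM\log_2(2M)}$. If the increasing pairs of $P$ are covered by $M$ $L$-cells, then one of these cells contains an $n$-clique of $P$.
\end{lemma}

\begin{proof}
Let $S$ be a subsequence of $P$ of length $N\geq 2$. The given cells are defined by at most $ML$ polynomials on $(\R^d)^2$. Apply Lemma~\ref{lem:Measures} to these polynomials, with $m=s=2$, using the uniform measures on the first $\lfloor N/2\rfloor$ terms of $S$ and on the remaining terms. We obtain subsequences $A$ and $B$ of $S$, with $A$ preceding $B$, such that all the polynomials have constant sign on $A\times B$. Each has length at least $N/Z$, where $Z=(2M)^{C_1}\geq2$ and $C_1=C_1(d,t,L)$. Some given cell, say the $k$th, contains one pair from $A\times B$, and hence contains all of them.

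Let $\omega_j(S)\geq1$ be the size of the largest clique of $S$ contained in the $j$th cell, and let $W(S)=\prod_{j=1}^M\omega_j(S)$. We have
$$\omega_k(S)\geq\omega_k(A)+\omega_k(B),\qquad \omega_j(S)\geq\max\bigl(\omega_j(A),\omega_j(B)\bigr)\ \text{ for all }j,$$
so $W(S)\geq W(A)+W(B)$. By induction on $h\geq0$, every subsequence $S$ of length at least $Z^h$ has $W(S)\geq2^h$.

Take $h=M\lceil\log_2n\rceil$. Then $Z^h\leq n^{2M\log_2Z}$, so for $C=2C_1$ we get $W(P)\geq n^M$. Thus $\omega_j(P)\geq n$ for some $j$.
\end{proof}

The next lemma passes from one sequence to many. We state it for arbitrary widths $r_1,\dots,r_m\in\{1,\dots,s\}$. Call $Q_1,\dots,Q_m$ \emph{$(r_1,\dots,r_m)$-homogeneous} for $\calF$ if, on the selections which take at most $r_i$ different terms from $Q_i$ for every $i$, the sign of each $f\in\calF$ depends only on the pattern.

\begin{lemma}
\label{lem:Transfer}
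There are constants $L$ and $C$, depending only on $d,s,t$, with the following property. Let $m\geq2$, and let $P_1,\dots,P_m$ be sequences in $\R^d$. Suppose that for each $i$, every cover of the increasing $r_i$-tuples of $P_i$ by at most $m^C$ $L$-cells has a member containing an $(n+r_i-1)$-clique of $P_i$. Then the $P_i$ have subsequences of length $n$ which are $(r_1,\dots,r_m)$-homogeneous for $\calF$.
\end{lemma}

\begin{proof}
By adding copies of $P_1$ and changing $C$, we may assume that $m\geq s$. Let $e=sd$, and write a point of $\R^e$ as $y=(y^1,\dots,y^s)$ with $y^b\in\R^d$. Embed $(\R^d)^{r_i}$ in $\R^e$ by appending zeros. An $L$-cell in $\R^e$ restricts to an $L$-cell in this subspace. Let $X_i\subset\R^e$ be the set of increasing $r_i$-tuples of $P_i$; it is non-empty, by the hypothesis applied to the cover by the whole space.

Let $\calG$ consist of the polynomials
\begin{equation}
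\label{eq:G}
g(y_1,\dots,y_s)=f\bigl(y_{\alpha(1)}^{\beta(1)},\dots,y_{\alpha(s)}^{\beta(s)}\bigr),
\end{equation}
where $f\in\calF$, and $\alpha$ and $\beta$ are maps from $\{1,\dots,s\}$ to itself. There are at most $T=ts^{2s}$ of them. Take $L$ as in Section~\ref{sec:Cells}, and let $\calB_i$ consist of the $L$-cells which contain no $(n+r_i-1)$-clique of $P_i$. For $C$ large enough, our assumption implies that of Proposition~\ref{prop:Cells}. We obtain cells $\Delta_i$, homogeneous for $\calG$, and subsequences $Q'_i$ of length $n+r_i-1$ whose increasing $r_i$-tuples all lie in $\Delta_i$.

Let $Q_i$ consist of the first $n$ terms of $Q'_i$. Any set of at most $r_i$ terms of $Q_i$, listed in order, is the initial part of an increasing $r_i$-tuple of $Q_i'$.

Now fix a pattern which takes at most $r_i$ different terms from each $Q_i$. Choose distinct indices $k_1,\dots,k_s$ which include those of all the sequences it uses. The pattern determines maps $\alpha$ and $\beta$: its $j$th entry comes from $Q_{k_{\alpha(j)}}$, and is the $\beta(j)$th among the different terms taken from that sequence. Given a selection with this pattern, extend the terms it takes from $Q_{k_l}$ to an increasing $r_{k_l}$-tuple $y_l$ of $Q'_{k_l}$, for $l=1,\dots,s$. The value of $f$ on the selection is then given by~\eqref{eq:G}, and $y_l\in\Delta_{k_l}$ for every $l$. Its sign is therefore the same for all selections with this pattern.
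\end{proof}

\vskip.3cm
\noindent\textbf{Proof of Theorem~\ref{thm:Main}.}
Adding a dummy variable if necessary, we may assume that $s\geq2$. Let $L$ and $C_0$ be the constants of Lemma~\ref{lem:Transfer}, and put $M=m^{C_0}$. By Lemma~\ref{lem:Colors}, the hypothesis of Lemma~\ref{lem:Transfer} holds with all $r_i=2$ as soon as each sequence has length at least $(n+1)^{C_1M\log_2(2M)}$, for a constant $C_1$. Since $n+1\leq n^2$ and $m\geq2$, this is at most $n^{m^C}$ for a suitable $C$. \qed

\subsection{Further versions}

The terms of the subsequences in Theorem~\ref{thm:Main} can be enlarged to blocks of linear size. For monotone subsequences of a single sequence of numbers, a result of this kind is due to Suk and Zeng~\cite{SZ}.

\begin{theorem}
\label{thm:Blocks}
There is a constant $C=C(d,s,t)$ with the following property. Let $m,n\geq2$, and let $P_1,\dots,P_m$ be sequences in $\R^d$ of length $N\geq n^{m^C}$. Then each $P_i$ has $n$ subsequences $B_{i,1},\dots,B_{i,n}$, each preceding the next and each of length at least $N/n^{m^C}$, such that every choice of one term from each $B_{i,a}$ gives sequences which are $2$-homogeneous for $\calF$. The signs do not depend on the choice.
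\end{theorem}

\begin{proof}
Let $N_0=n^{m^{C_0}}\geq s$, where $C_0$ is a sufficiently large integer for which Theorem~\ref{thm:Main} holds. Cut each $P_i$ into $N_0$ intervals of length at least $N/(2N_0)$. Apply Lemma~\ref{lem:Measures} to the uniform measures on these $mN_0$ intervals and to the polynomials $f(x_{\alpha(1)},\dots,x_{\alpha(s)})$, where $f\in\calF$ and $\alpha$ is a map from $\{1,\dots,s\}$ to itself. In each interval, the terms lying in the resulting cell form a block, of length at least
$$\frac{N}{2N_0(mN_0)^{C_1}}\geq \frac{N}{n^{m^C}}$$
for suitable constants $C_1$ and $C$.

If one term is chosen from every block, then the sign of $f$ on any $s$ of the chosen terms, not necessarily different, depends only on the blocks they come from. Apply Theorem~\ref{thm:Main} to one such choice, and keep the blocks of the terms which survive.
\end{proof}

We turn to larger widths. Let $\twr_1(x)=x$ and $\twr_{j+1}(x)=2^{\twr_j(x)}$. Conlon, Fox, Pach, Sudakov and Suk~\cite{CFPSS} proved that the Ramsey function of a semi-algebraic relation on the $r$-tuples of one sequence is at most $\twr_{r-1}(n^C)$, and that a tower of this height is needed in general. The next theorem shows that the presence of other sequences does not raise the tower.

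\begin{theorem}
\label{thm:Widths}
There is a constant $C=C(d,s,t,m)$ with the following property. Let $m,n\geq2$. Suppose that $P_i$ has length at least $Cn$ if $r_i=1$, and at least $\twr_{r_i-1}(n^C)$ if $r_i\geq2$. Then $P_1,\dots,P_m$ have subsequences of length $n$ which are $(r_1,\dots,r_m)$-homogeneous for $\calF$.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:Transfer}, letting constants depend on $m$. For $r_i=1$ it is the pigeonhole principle. For $r_i\geq2$, the cells of a cover are defined by at most $T$ polynomials, where $T$ is a constant. It suffices to find a subsequence of length $n+r_i-1$ on whose increasing $r_i$-tuples all of these have constant sign.

Let $H_r(n)$ be the least length which guarantees a subsequence of length $n$ on whose increasing $r$-tuples any $T$ given polynomials have constant sign. The sign classes of the polynomials are at most $3^T$ $T$-cells, so $H_2(n)\leq n^C$ by Lemma~\ref{lem:Colors}. For $r\geq3$ we use the Erd\H{o}s--Rado argument, as in~\cite{CFPSS}.

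Put $K=H_{r-1}(n)+1$, and choose terms $p_1,\dots,p_K$ one at a time. At step $j$, let $p_j$ be the first remaining term. Classify the other remaining terms $x$ by the signs of the given polynomials at $(p_{a_1},\dots,p_{a_{r-1}},x)$, for all $a_1<\dots<a_{r-1}\leq j$, and keep only the largest class. After applying the monomial map $v$ of $\R^d$, the classes correspond to faces of an arrangement of at most $TK^{r-1}$ hyperplanes in a space of fixed dimension. There are therefore at most $K^C$ of them, and an initial length of $(2K^C)^K$ allows all $K$ steps.

The signs at an increasing $r$-tuple of $p_1,\dots,p_K$ do not change when its last entry is replaced by $p_K$. Substituting $p_K$ for the last argument, and applying the definition of $H_{r-1}$ to $p_1,\dots,p_{K-1}$, we obtain the required subsequence. Thus $H_r(n)\leq2^{CH_{r-1}(n)^2}$, which gives $H_r(n)\leq\twr_{r-1}(n^C)$ by induction. Replacing $n$ by $n+r-1$ only changes $C$.
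\end{proof}

\section{Examples}
\label{sec:Examples}

\subsection{Binary strings}

Our first example shows how the exponent in Theorem~\ref{thm:Main} must depend on $m$.

\begin{proposition}
\label{prop:Lower}
Let $a\geq1$ and $d=a+1$. There is a set $\calF$ of $a$ quadratic polynomials on $(\R^d)^4$ with the following property. For every $m\geq2$ there are arbitrarily large $N$, and sequences $P_1=\dots=P_m$ of length $N$, such that $2$-homogeneous subsequences of length $n$ can exist only if
$$N\geq n^{(m/2)^a}.$$
\end{proposition}

\begin{proof}
Number the coordinates of $\R^d$ from $0$ to $a$. For $c=1,\dots,a$, let
$$f_c(x_1,x_2,x_3,x_4)=(x_2^c-x_1^c)(x_4^0-x_3^0)-(x_4^c-x_3^c)(x_2^0-x_1^0).$$
Define the \emph{$c$-slope} of a pair $(x_1,x_2)$ with $x_1^0<x_2^0$ to be $(x_2^c-x_1^c)/(x_2^0-x_1^0)$. The sign of $f_c$ compares the $c$-slopes of two such pairs.

Choose an integer $q\geq m$, put $h=q^a$ and $N=2^h$, and let $y(1),\dots,y(h)$ be an enumeration of $\{1,\dots,q\}^a$. To a string $w\in\{0,1\}^h$ associate the point
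$$p(w)=\sum_{\ell=1}^h w_\ell\,\epsilon^\ell\,\bigl(1,y(\ell)\bigr)\in\R^d,$$
and list these points in the lexicographic order of the strings. Define the \emph{level} of a pair $w<w'$ to be the first position $\ell$ in which the strings differ. For $\epsilon>0$ small enough, the zeroth coordinate increases along the sequence, and the $c$-slope of every pair of level $\ell$ is within $1/3$ of the integer $y_c(\ell)$.

Let $Q_1,\dots,Q_m$ be $2$-homogeneous subsequences of length $n\geq2$. Let $\Lambda_i$ be the set of levels of the pairs in $Q_i$, and let $I_{i,c}=\{y_c(\ell):\ell\in\Lambda_i\}$. If $i\neq j$, then by homogeneity either every $c$-slope of $Q_i$ is at most every $c$-slope of $Q_j$, or the reverse holds. Hence, for fixed $c$, the convex hulls of the sets $I_{i,c}$ are subintervals of $[1,q]$ with disjoint interiors. It follows that
$$\sum_{i=1}^m|I_{i,c}|\leq q-1+m\leq2q.$$
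Summing over $c$, we find an $i$ with $\sum_c|I_{i,c}|\leq2aq/m$. By the inequality of arithmetic and geometric means,
$$|\Lambda_i|\leq\prod_{c=1}^a|I_{i,c}|\leq(2/m)^ah.$$
Any two strings of $Q_i$ differ in a position belonging to $\Lambda_i$. Therefore $n\leq2^{|\Lambda_i|}\leq N^{(2/m)^a}$.
\end{proof}

\subsection{Orientations, minors and arrays}

Let $s=d+1$, and let $f$ be the determinant which gives the orientation of $d+1$ points in $\R^d$. Theorems~\ref{thm:Main} and~\ref{thm:Blocks} then extend the same-type lemma, at polynomial cost, from simplices with at most one vertex in each set to simplices with at most two.

The statement about matrices in the introduction follows by writing the entries as inner products $\langle u_a,v_b\rangle$ of vectors in $\R^d$. One applies Theorem~\ref{thm:Main} to the sequences $(u_a)$ and $(v_b)$ and the polynomial
$$\langle u,v\rangle\langle u',v'\rangle-\langle u,v'\rangle\langle u',v\rangle.$$

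A $k$-dimensional array of distinct real numbers is \emph{lexicographic} if, after permuting the coordinates and reversing some of them, the order of its entries is the lexicographic order of their positions. Fishburn and Graham~\cite{FG} proved that every large enough array has a lexicographic subarray of side $n$. For $k\geq2$, the side needed is at least exponential in $n$; see~\cite{BST} for upper bounds. Arrays given by polynomials behave differently.

\begin{corollary}
Let $k,n\geq2$, and let $h$ be a polynomial on $(\R^d)^k$ of degree at most $t$. Suppose that $P_1,\dots,P_k$ have length at least $n^{C(d,k,t)}$, and that the array of values of $h$ on $P_1\times\dots\times P_k$ has distinct entries. Then it has a lexicographic subarray of side $n$.
\end{corollary}

\begin{proof}
By~\cite{FG}, there is an $n_0=n_0(k)$ such that every array of side $n_0$ with distinct entries has a lexicographic subarray of side $2$. Apply Theorem~\ref{thm:Main} to $h(x_1,\dots,x_k)-h(x'_1,\dots,x'_k)$. This gives a subarray of side $\max(n,n_0)$ in which the comparison of two entries depends only on the coordinatewise comparisons of their positions. All such comparisons occur in a lexicographic subarray of side $2$ inside it. So the whole subarray is lexicographic, with the same permutation and reversals.
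\end{proof}

\subsection{The chromatic number}

Two disjoint sets of vertices in a graph are \emph{anticomplete} if no edge joins them. El-Zahar and Erd\H{o}s~\cite{EE} asked whether every graph with bounded clique number $\omega$ and sufficiently large chromatic number $\chi$ has two anticomplete sets, both of large chromatic number; see~\cite{NSS} for partial results.

Call a graph \emph{semi-algebraic of complexity $(d,t)$} if its vertices are distinct points of $\R^d$, and the adjacency of distinct vertices $x,y$ is determined by the signs of at most $t$ polynomials $f(x,y)$ of degree at most $t$. Such graphs can be triangle-free and have arbitrarily large chromatic number, as intersection graphs of segments show~\cite{PKK}.

\begin{corollary}
There is a constant $C=C(d,t)$ with the following property. If $G$ is semi-algebraic of complexity $(d,t)$ and $\chi(G)\geq c\,\omega(G)^C$, where $c\geq2$, then $G$ has two anticomplete sets, each inducing a subgraph of chromatic number at least $c$.
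\end{corollary}

\begin{proof}
The chromatic number of induced subgraphs is a submeasure on the vertex set. Apply Corollary~\ref{cor:Submeasures}, with $m=s=2$, to the defining polynomials together with $|x-y|^2$. For some $C=C(d,t)$, we obtain vertex sets $A$ and $B$ of chromatic number at least $2^{-C}\chi(G)$, such that all these polynomials have constant sign on $A\times B$.

We prove the statement for this $C$ by induction on $\omega=\omega(G)$. Since $\chi(G)\geq2$, we have $\omega\geq2$, so $A$ and $B$ have chromatic number at least $c(\omega/2)^C\geq c$. In particular $A$ has at least two points. Hence $|x-y|^2$ does not vanish identically on $A\times B$, and $A$ and $B$ are disjoint. If they are not anticomplete, then every vertex of $A$ is adjacent to every vertex of $B$. In that case one of them has clique number at most $\omega/2$, and the inductive hypothesis applies to it.
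\end{proof}

\end{document}
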